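\documentclass[a4paper, 11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\btcov}{\bar{\tau}_{\mathrm{cov}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{An elementary proof of the scaling limit for the cover time\\
of the $\lambda$-biased random walk on a binary tree with $\lambda<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Croydon showed that, for $\lambda<1$, the rescaled cover time of the $\lambda$-biased random walk on the binary tree of depth $n$ converges, in distribution and with all moments, to the time at which a jump process on the Cantor set first has dense range. We give a short proof based on finite Markov chains. If each visit of the walk to a leaf is marked independently with probability $1-\lambda/2$, then the marked leaves, read off at the times of a Poisson clock, have exactly the law of the first $n$ digits of the limiting process. This gives a two-sided comparison of the cover times, and an induction on the depth controls the moments. No local times, functional limit theorems or Gaussian fields are needed.
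\end{abstract}

\section{Introduction}

The cover time of a random walk on a finite graph is the first time by which every vertex has been seen. It depends on the fine structure of the path, and so a scaling limit for the walk does not in general yield one for the cover time. This article concerns an example, the binary tree with a strong bias towards the leaves, in which the difficulty can be bypassed by an exact identity in law.

Let $T_n$ be the binary tree of depth $n\geq 1$, with root $\rho$, and let $\lambda>0$. The $\lambda$-biased random walk $X^n$ is the continuous-time Markov chain on $T_n$ whose holding times have mean one and which moves as follows. From the root it goes to a uniformly chosen child, and from a leaf it goes to the parent. From any other vertex it goes to the parent with probability $\lambda/(2+\lambda)$, and to each child with probability $1/(2+\lambda)$. Writing $X^n_{[0,t]}$ for the set of vertices visited up to time $t$, its cover time is
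\[\tcov(X^n):=\inf\left\{t\geq 0:\:X^n_{[0,t]}=T_n\right\}.\]

When $\lambda\geq 1$, this quantity is deterministic to leading order. For $\lambda=1$, the leading order was found by Aldous \cite{Ald}, and limit laws for the fluctuations appear in \cite{CLS,DRZ}. For $\lambda>1$, the fluctuations were described by Bai \cite{Bai}. When $\lambda<1$, randomness persists at leading order, as the following theorem of Croydon shows. In it, $\Sigma=\{0,1\}^{\mathbb{N}}$ is identified with the middle-thirds Cantor set through $x\mapsto\sum_k2x_k3^{-k}$, and $X^\Sigma$ is the jump process on $\Sigma$ associated with the Dirichlet form \eqref{form} below.

\begin{theorem}[{\cite[Theorem 1.1]{Cro}}]\label{main}
Let $\lambda\in(0,1)$. Start $X^n$ from $\rho$ and $X^\Sigma$ from any point of $\Sigma$, and set
\[\btcov(X^\Sigma):=\inf\left\{t\geq 0:\:\overline{X^\Sigma_{[0,t]}}=\Sigma\right\}.\]
Then $\btcov(X^\Sigma)\in(0,\infty)$ almost surely, and, as $n\rightarrow\infty$,
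\[\frac{2-\lambda}{4\lambda}\left(\frac{\lambda}{2}\right)^n\tcov(X^n)\rightarrow\btcov(X^\Sigma)\]
in distribution. Furthermore, for every $p\geq 1$,
\[\frac{2-\lambda}{4\lambda}\left(\frac{\lambda}{2}\right)^n\left\|\tcov(X^n)\right\|_p\rightarrow\left\|\btcov(X^\Sigma)\right\|_p\in(0,\infty).\]
\end{theorem}

The proof in \cite{Cro}, the only earlier one known to us, realises $X^n$, $X^\Sigma$ and two auxiliary chains as time changes of Brownian motion on a real tree. It uses the joint continuity of local times and Noda's theorem \cite{Noda} on the convergence of processes together with their local times. The moments are treated there by means of majorizing measures and the connection between cover times and Gaussian fields \cite{DLP,Zhai}.

Our purpose is to prove Theorem \ref{main} without these tools. We mark each visit of $X^n$ to a leaf with probability $1-\lambda/2$, and observe that the marked leaves form the same Markov chain as the one driving the first $n$ digits of $X^\Sigma$. If this chain has seen every leaf, then $X^n$ has covered the tree. Conversely, if $X^n$ has covered the tree, then, for fixed $m$ and large $n$, the chain has very probably seen every prefix of length $m$. Both bounds lead to $\btcov(X^\Sigma)$, since a subset of $\Sigma$ is dense precisely when it contains points with every finite prefix. Chebyshev's inequality converts the number of marks into time, and an induction on $n$ gives a uniform exponential tail. Beyond textbook facts about Markov chains, we only quote the existence and Feller property of $X^\Sigma$.

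Several ingredients have a history. Bounding the cover time from above by that of a finite chain derived from $X^\Sigma$, and from below by a coarse covering time, is also the plan of \cite{Cro}, where the lower bound is taken from \cite{CLLT}. What differs here is the choice of chain, which can be read off exactly from the walk. The process $X^\Sigma$ belongs to the class studied by Kigami \cite{Kigbound} (see also \cite{Baxter}), and Lemma \ref{haar} is a special case of his eigenfunction expansion. The description of such processes by uniform resampling in balls is developed in \cite{BGPW}. We include direct proofs of what we need from these works. Finally, the branching structure of excursion counts behind Lemma \ref{tail} is classical, and was applied to cover times in \cite{Ald}.

Section \ref{sec2} introduces the tree, its boundary and the Dirichlet form. Section \ref{sec3} finds the same Markov chain inside $X^\Sigma$ and $X^n$, and Section \ref{sec4} deduces Theorem \ref{main}. Appendix \ref{appa} checks that our definition of $X^\Sigma$ is the one in \cite{Cro}, and states the quoted properties. From now on $\lambda\in(0,1)$ is fixed, constants $C,c\in(0,\infty)$ depend only on $\lambda$, and
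\[q:=\frac{\lambda}{2},\qquad \theta_k:=2(1-q)q^{-k},\quad k\geq 0.\]

\section{The tree and its boundary}\label{sec2}

Let $\Sigma_m:=\{0,1\}^m$ and $\Sigma_*:=\cup_{m\geq 0}\Sigma_m$. We take $T_n=\cup_{m\leq n}\Sigma_m$, so that $\rho$ is the empty word and $\Sigma_n$ is the set of leaves. A word $w\neq\rho$ of length $|w|$ is joined to its parent $w^-$, obtained by deleting the last digit, by an edge of conductance $c(w):=\lambda^{1-|w|}$. The walk $X^n$ chooses edges in proportion to their conductances. Hence it has invariant measure $\mu_n$, where $\mu_n(\{x\})$ is the total conductance of the edges of $T_n$ at $x$. We record that
\begin{equation}\label{masses}
\mu_n(\{\rho\})=2,\qquad \mu_n(\Sigma_n)=2q^{1-n},\qquad b_n:=\mu_n(T_n)=\frac{4\lambda}{2-\lambda}\left(q^{-n}-1\right).
\end{equation}
In particular, the scaling factor in Theorem \ref{main} is asymptotic to $b_n^{-1}$.

We write $\pi_mx$ for the first $m$ digits of a finite or infinite word $x$. Let $\Sigma(w):=\{x\in\Sigma:\:\pi_{|w|}x=w\}$, and let $\mu_\Sigma$ be the probability measure with $\mu_\Sigma(\Sigma(w))=2^{-|w|}$. For $g:\Sigma_*\rightarrow\mathbb{R}$, set
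\[\nabla g(w):=g(w)-g(w^-),\qquad \mathcal{E}(g,g):=\sum_{w\neq\rho}c(w)\left(\nabla g(w)\right)^2.\]
If this energy is finite, then $|\nabla g(w)|\leq\lambda^{(|w|-1)/2}\mathcal{E}(g,g)^{1/2}$, and so the series
\begin{equation}\label{bdry}
\partial g(x):=\lim_{m\rightarrow\infty}g(\pi_mx)=g(\rho)+\sum_{w\neq\rho}\nabla g(w)\mathbf{1}_{\Sigma(w)}(x)
\end{equation}
converges uniformly on $\Sigma$. The Dirichlet form of $X^\Sigma$ on $L^2(\Sigma,\mu_\Sigma)$ is given by
\begin{equation}\label{form}
\mathcal{F}_\Sigma:=\left\{\partial g:\:\mathcal{E}(g,g)<\infty\right\},\qquad \mathcal{E}_\Sigma(f,f):=\inf\left\{\mathcal{E}(g,g):\:\partial g=f\right\}.
\end{equation}
It is diagonalised by the Haar functions $h_v:=\mathbf{1}_{\Sigma(v0)}-\mathbf{1}_{\Sigma(v1)}$, $v\in\Sigma_*$.

\begin{lem}\label{haar}
For $v\in\Sigma_k$, we have $h_v\in\mathcal{F}_\Sigma$ and
\[\mathcal{E}_\Sigma(h_v,f)=\theta_k\int_\Sigma h_vf\,d\mu_\Sigma,\qquad\forall f\in\mathcal{F}_\Sigma.\]
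\end{lem}
\begin{proof}
Put $g_v(w):=(-1)^i(1-q^{|w|-k})$ if $w$ begins with $vi$, $i\in\{0,1\}$, and $g_v(w):=0$ otherwise. Then $\partial g_v=h_v$, and $g_v$ has finite energy because the edges in generation $k+j+1$ contribute $2(1-q)^2\lambda^{-k}q^j$. Moreover, for every $w\neq\rho$,
\[c(w)\nabla g_v(w)=\theta_k\int_{\Sigma(w)}h_v\,d\mu_\Sigma.\]
Indeed, both sides equal $(-1)^i(1-q)\lambda^{-k}2^{-j}$ if $w$ begins with $vi$ and $|w|=k+j+1$, and both vanish for all other $w$. Let $g$ have finite energy. Multiplying by $\nabla g(w)$, summing over $w$, and using \eqref{bdry} and $\int h_v\,d\mu_\Sigma=0$, we get
\[\mathcal{E}(g_v,g)=\theta_k\int_\Sigma h_v\,\partial g\,d\mu_\Sigma.\]
For $s\in\mathbb{R}$, the map $g\mapsto g+sg_v$ is a bijection from the finite-energy extensions of $f$ to those of $f+sh_v$. By the last display, it adds the same amount $2s\theta_k\int h_vf\,d\mu_\Sigma+s^2\mathcal{E}(g_v,g_v)$ to the energy of each. Take infima, and compare the coefficients of $s$.
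\end{proof}

\section{Stochastic processes on the tree and its boundary}\label{sec3}

The link between $X^n$ and $X^\Sigma$ is the following transition matrix $Q_n$ on $\Sigma_n$. To make one step, sample $G\in\{1,\dots,n\}$ with
\begin{equation}\label{G}
\PP(G\geq j)=q^{j-1},\qquad 1\leq j\leq n,
\end{equation}
and replace the last $G$ digits of the current word by independent fair bits. We first locate this chain in the limiting process.

\begin{lem}\label{proj}
From any starting point, $\pi_nX^\Sigma$ is a Markov chain with generator $\theta_{n-1}(Q_n-I)$. That is, it takes $Q_n$-steps at the times of an independent Poisson process of rate $\theta_{n-1}$.
\end{lem}
\begin{proof}
Let $v\in\Sigma_k$ with $k<n$. By Lemma \ref{haar}, $h_v$ is an eigenfunction of the generator of $X^\Sigma$ with eigenvalue $-\theta_k$. Hence $E^\Sigma_xh_v(X^\Sigma_t)=e^{-\theta_kt}h_v(x)$ for $\mu_\Sigma$-a.e.\ $x$, and so for all $x$, both sides being continuous. The same holds for constants, with eigenvalue $0$.

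Now view $h_v$ as a function on $\Sigma_n$. A $Q_n$-step leaves its value unchanged if $G<n-k$. Otherwise digit $k+1$ is resampled, and the new value has mean zero. Therefore
\[\theta_{n-1}(Q_n-I)h_v=-\theta_{n-1}q^{n-k-1}h_v=-\theta_kh_v.\]
The constant function $1$ and the $h_v$ with $|v|<n$ are $2^n$ orthogonal functions, so they span the functions on $\Sigma_n$. Thus $E^\Sigma_xf(\pi_nX^\Sigma_t)=(e^{t\theta_{n-1}(Q_n-I)}f)(\pi_nx)$ for all $f:\Sigma_n\rightarrow\mathbb{R}$, and the Markov property of $X^\Sigma$ finishes the proof.
\end{proof}

Let $\tau_m$ be the cover time of $\Sigma_m$ by $\pi_mX^\Sigma$. A subset of $\Sigma$ is dense if and only if it meets every $\Sigma(w)$, and so
\begin{equation}\label{mono}
0<\tau_1\leq\tau_m\uparrow\btcov(X^\Sigma)\qquad\text{as }m\rightarrow\infty.
\end{equation}
Since $Q_m$ commutes with digitwise addition modulo $2$, the law of $\tau_m$ does not depend on the starting point, and by \eqref{mono} neither does that of $\btcov(X^\Sigma)$. We may thus let $X^\Sigma_0$ have law $\mu_\Sigma$, and we write $P^\Sigma$ for the resulting probability measure.

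We turn to the walk, started from $\rho$. Its \emph{height} $n-|X^n|$ is a birth and death chain on $\{0,\dots,n\}$ that is reflected at both ends and otherwise steps up with probability $q/(1+q)$. Each time $X^n$ arrives at a leaf, toss an independent coin, and \emph{mark} the visit with probability $1-q$. Let $S_0<S_1<\cdots$ be the arrival times of the marked visits, and let $W_k:=X^n_{S_k}$. We write $\PP$ for the underlying probability measure.

\begin{lem}\label{marks}
(a) Suppose the walk has just arrived at a leaf, and the coin for this visit is yet to be tossed. For $1\leq j\leq n$, the probability that it reaches height $j$ before any mark is made is $q^j$.\\
(b) The sequence $(W_k)_{k\geq 0}$ is a Markov chain with transition matrix $Q_n$, and $W_0$ is uniform on $\Sigma_n$.
\end{lem}
\begin{proof}
(a) Let $u(h)$ be the corresponding probability upon arrival at height $h\leq j$. Then $u(j)=1$, $u(0)=qu(1)$, and
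\[(1+q)u(h)=qu(h+1)+u(h-1),\qquad 0<h<j.\]
By induction, $u(h)=qu(h+1)$ for all $h<j$. Hence $u(h)=q^{j-h}$.\\
(b) Let $G_k$ be the greatest height attained during $[S_{k-1},S_k]$. By the strong Markov property, the $G_k$ are independent and identically distributed. The step following a marked visit leads to height $1$, so $\PP(G_k\geq j)=u(1)=q^{j-1}$, as in \eqref{G}. Now condition on the entire height process and on the marks. Each upward step deletes the last digit of $X^n$, and each downward step appends an independent fair bit. So $W_0$ consists of $n$ independent fair bits, and $W_k$ is obtained from $W_{k-1}$ by replacing the last $G_k$ digits with fresh ones.
\end{proof}

\begin{rem}
The value $1-q$ is the probability that the $\lambda$-biased walk on the infinite tree, started in $\Sigma_n$, never reaches $\Sigma_{n-1}$. A mark can thus be pictured as an escape to $\Sigma$. This picture is not used in the proof.
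\end{rem}

It remains to match the clocks. Given $t>0$, let $N=N_{n,t}$ be a Poisson random variable of mean $t\theta_{n-1}$, independent of the walk and the marks. We will use Kac's formula, by which the mean return time of a finite irreducible chain to a state is the reciprocal of the stationary probability of that state \cite[Chapter 1]{LPW}. As holding times have mean one, steps and time agree in expectation.

\begin{lem}\label{clock}
For each $t>0$, we have $b_n^{-1}S_N\rightarrow t$ in probability as $n\rightarrow\infty$.
\end{lem}
\begin{proof}
The increments $S_k-S_{k-1}$ are independent copies of a variable $D$. This is the sum of an independent geometric number, of mean $1/(1-q)$, of return times of the height to $0$. By Kac's formula and \eqref{masses},
\[\EE D=\frac{1}{1-q}\cdot\frac{b_n}{\mu_n(\Sigma_n)}=\frac{b_n}{\theta_{n-1}}.\]
Away from $0$, the mean change in height per step is at most $-(1-q)/(1+q)\leq-1/3$. So, from any state, the mean time until the next arrival at a leaf is at most $3n+1$, and the mean time until the next marked arrival is at most $(3n+1)/(1-q)\leq 8n$. In particular $\EE S_0\leq 8n$, and the Markov property gives
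\[\EE D^2=2\int_0^\infty\EE\left((D-s)\mathbf{1}_{\{D>s\}}\right)ds\leq 16n\,\EE D.\]
The compound Poisson variable $S_N-S_0$ therefore has mean $tb_n$ and variance $t\theta_{n-1}\EE D^2\leq 16ntb_n$. Since $n/b_n\rightarrow0$, the result follows from the inequalities of Markov and Chebyshev.
\end{proof}

\section{Proof of the main result}\label{sec4}

Two more lemmas are needed. The first is the comparison described in the introduction.

\begin{lem}\label{compare}
For $1\leq m\leq n$ and $t>0$,
\[P^\Sigma\left(\tau_n\leq t\right)\leq\PP\left(\tcov(X^n)\leq S_N\right)\leq P^\Sigma\left(\tau_m\leq t\right)+2^mq^{n-m+1}.\]
\end{lem}
\begin{proof}
By Lemmas \ref{proj} and \ref{marks}(b), the set $\{W_0,\dots,W_N\}$ has the same law as $\pi_nX^\Sigma_{[0,t]}$. So the event $A_m:=\{\{\pi_mW_0,\dots,\pi_mW_N\}=\Sigma_m\}$ has probability $P^\Sigma(\tau_m\leq t)$. On $A_n$, the walk has visited every leaf by time $S_N$, and hence every vertex. This is the first inequality.

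For $v\in\Sigma_m$, let $\sigma_v$ be the first time the walk arrives at a leaf with prefix $v$. Let $B_v$ be the event that the first marked visit at or after $\sigma_v$ is to a leaf without this prefix. On $B_v$, the walk must in the meantime reach the parent of $v$, which has height $n-m+1$. Hence $\PP(B_v)\leq q^{n-m+1}$, by Lemma \ref{marks}(a). If $\tcov(X^n)\leq S_N$, then $\sigma_v\leq S_N$ for every $v$, and so the marked visits just considered all occur by time $S_N$. Consequently
\[\left\{\tcov(X^n)\leq S_N\right\}\subseteq A_m\cup\bigcup_{v\in\Sigma_m}B_v,\]
which gives the second inequality.
\end{proof}

The second lemma provides both the finiteness of the limit and the convergence of moments. It is here that the assumption $\lambda<1$ is decisive.

\begin{lem}\label{tail}
For all $n\geq 1$ and $u\geq 0$, we have $\PP(\tcov(X^n)>ub_n)\leq Ce^{-cu}$.
\end{lem}
\begin{proof}
Let $R_n$ be the least $k$ such that the first $k$ excursions of $X^n$ from the root cover $T_n$. Suppose $n\geq 2$, and fix a child $i$ of the root. The successive excursions from $i$ into the subtree below it are independent copies of the excursion of $X^{n-1}$ from its root. They are also independent of $\xi_1,\xi_2,\dots$, where $\xi_l$ counts how many of them occur during the $l$th excursion from $\rho$. The $\xi_l$ are independent and identically distributed. Each is $0$ if the excursion starts towards the other child, and is otherwise geometric on $\{0,1,\dots\}$ with mean $2/\lambda$. So $\phi(s):=\EE s^{\xi_1}$ does not depend on $n$, and satisfies $\phi\geq 1/2$ on $[0,1]$, $\phi(1)=1$ and $\phi'(1)=1/\lambda>1$. We can therefore fix $s\in(0,1)$ with $\phi(s)<s$, and then $k_0$ such that $2\phi(s)^k\leq s^k$ for all $k\geq k_0$. We claim that
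\begin{equation}\label{induct}
\PP(R_n>k)\leq s^{k-k_0},\qquad\forall n\geq 1,\:k\geq 0.
\end{equation}
This is trivial for $k\leq k_0$, so let $k>k_0$. For $n=1$, we have $\PP(R_1>k)\leq 2\cdot2^{-k}\leq2\phi(s)^k\leq s^k$. For $n\geq 2$, if $R_n>k$, then one of the two subtrees below the root is left uncovered by the $\xi_1+\dots+\xi_k$ excursions made within it. Assuming \eqref{induct} for $n-1$, we obtain
\[\PP(R_n>k)\leq2\,\EE\left(s^{\xi_1+\dots+\xi_k-k_0}\right)=2\phi(s)^ks^{-k_0}\leq s^{k-k_0},\]
and the claim follows.

Let $\zeta_n$ be the time at which the $R_n$th excursion ends. By Kac's formula and \eqref{masses}, an excursion has mean duration $b_n/2$. Wald's identity and \eqref{induct} thus give $\EE\zeta_n\leq Mb_n$, where $M$ depends only on $\lambda$. During $[0,\zeta_n]$ the walk visits any given vertex $x$ and then goes back to $\rho$, so the mean hitting time of $\rho$ from $x$ is at most $Mb_n$ too. Hence the mean cover time from any starting point is at most $2Mb_n$, and the tree is covered by time $4Mb_n$ with probability at least $1/2$. By the Markov property, $\PP(\tcov(X^n)>4Mjb_n)\leq 2^{-j}$ for all $j\in\mathbb{N}$.
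\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{masses}, it is enough to treat $Z_n:=b_n^{-1}\tcov(X^n)$. Abbreviate $\bar\tau:=\btcov(X^\Sigma)$, and fix $u>0$. For $0<t<u$, Lemma \ref{clock} gives $\PP(S_N\leq ub_n)\rightarrow1$. The first inequality of Lemma \ref{compare} and the bound $\tau_n\leq\bar\tau$ then yield
\[\liminf_{n\rightarrow\infty}\PP(Z_n\leq u)\geq P^\Sigma(\bar\tau\leq t).\]
For $t>u$, we have instead $\PP(S_N\geq ub_n)\rightarrow1$, and the second inequality of Lemma \ref{compare} yields, for each fixed $m$,
\[\limsup_{n\rightarrow\infty}\PP(Z_n\leq u)\leq P^\Sigma(\tau_m\leq t).\]
By \eqref{mono}, the right-hand side decreases to $P^\Sigma(\bar\tau\leq t)$ as $m\rightarrow\infty$. Letting $t\rightarrow u$ in both bounds, we conclude that
\[P^\Sigma(\bar\tau<u)\leq\liminf_{n\rightarrow\infty}\PP(Z_n\leq u)\leq\limsup_{n\rightarrow\infty}\PP(Z_n\leq u)\leq P^\Sigma(\bar\tau\leq u).\]
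Together with Lemma \ref{tail}, the last inequality implies $P^\Sigma(\bar\tau>u)\leq Ce^{-cu}$. As $\bar\tau>0$ by \eqref{mono}, the variable $\bar\tau$ takes values in $(0,\infty)$ and $\|\bar\tau\|_p\in(0,\infty)$ for all $p\geq1$. The display also shows that $Z_n\rightarrow\bar\tau$ in distribution. Finally, Lemma \ref{tail} makes $(Z_n^p)_{n\geq1}$ uniformly integrable, and so $\|Z_n\|_p\rightarrow\|\bar\tau\|_p$.
\end{proof}

\appendix

\section{Background on the limiting process}\label{appa}

In \cite{Cro}, each edge $\{w^-,w\}$ of the infinite tree is replaced by a segment of length $1/c(w)$, and the result is completed to a compact real tree $T$ whose set of leaves is $\Sigma$. The resistance form of $T$ is the integral of $|g'|^2$ with respect to length, defined on the continuous functions that are absolutely continuous along arcs and make this integral finite (see \cite{AEW,Kigden}). The process $X^\Sigma$ is characterised in \cite{Cro} by the trace of this form, considered on $L^2(\Sigma,\mu_\Sigma)$. The trace assigns to $f$ the infimum of the integral over all extensions of $f$ to $T$.

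For prescribed values at the vertices, the integral over the segment $\{w^-,w\}$ is minimised by linear interpolation, and then equals $c(w)(\nabla g(w))^2$. If these terms are summable, the bound preceding \eqref{bdry} shows that the interpolation extends continuously to $T$, with boundary values $\partial g$. Hence the trace is exactly the form \eqref{form}.

By \cite[Theorem 8.4]{Kigres}, this trace is a resistance form whose resistance metric is the restriction to $\Sigma$ of the metric of $T$. It therefore falls under the following result.

\begin{theorem}[{\cite[Corollary 6.4 and Theorems 9.4, 9.9, 10.4]{Kigres}}]
Suppose a resistance form on a set $F$ is such that $F$ is compact in the resistance metric, and let $\mu$ be a finite Borel measure on $F$ of full support. Then the form is a regular Dirichlet form on $L^2(F,\mu)$. The associated Hunt process is uniquely determined from every starting point, and has a transition density with respect to $\mu$ that is continuous on $(0,\infty)\times F\times F$.
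\end{theorem}

All that we have taken from this is that $X^\Sigma$ is a right-continuous Markov process and that, for continuous $f$, the function $x\mapsto E^\Sigma_xf(X^\Sigma_t)$ is a continuous version of the image of $f$ under the $L^2$-semigroup of \eqref{form}.

\end{document}
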